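\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lk}{\operatorname{lk}}
\title{Support enumerators of two-row posets of arbitrary slope\\ and of crown-free preorders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zhong factored the support enumerator of a two-row grid without its maximum into Narayana polynomials of types A and B. We show that this factorization is the case $(n+1,n)$ of a closed formula valid for every coprime pair $(a,b)$. Exponentiating the same formula evaluates the enumerators for all remaining pairs and for every two-row Ferrers shape. The zeros are simple and negative for all pairs $(a,b)$, including the full two-row grids. We also prove that the enumerator of a crown-free preorder is the $h$-polynomial of a flag simplicial polytope. This covers Ferrers posets with any number of rows, all arbors, and all posets of dimension two. The conclusion fails in dimension three. Finally, combs have real-rooted enumerators, but there is a rooted tree with $43$ elements that does not.
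\end{abstract}

\section{Introduction}

All preorders in this paper are finite. The preorder polytope $\mathcal Q_P$ consists of the vectors $\mathbf x\in\mathbb R_{\ge0}^P$ whose sum over each order ideal $I$ is at most $|I|$. Its support enumerator, introduced by Athanasiadis and Chapoton~\cite{AC}, is
\[
 H_P(z)=\sum_{\mathbf x\in\mathcal Q_P\cap\ZZ^P}z^{|\supp(\mathbf x)|}.
\]
We use the polynomials
\[
 S_{n,r}(z)=\sum_{j\ge0}\binom nj\binom n{j+r}z^j,\qquad
 B_n=S_{n,0},\qquad N_n=\frac1nS_{n,1}.
\]
For $m\ge k\ge0$, the two-row Ferrers poset $P_{m,k}$ consists of chains $e_1<\dots<e_m$ and $f_1<\dots<f_k$, with $e_i<f_j$ exactly when $i\le j$.

Zhong~\cite[Theorem 1.1]{Z1} proved the conjectured identity $H_{P_{n,n-1}}=N_nB_n$ and deduced that these polynomials have simple negative zeros. For the other two-row shapes, that paper gives $\gamma$-positivity and a walk model. General $\gamma$-positivity was then proved by Zhong~\cite[Theorem 1]{Z2} and by Thawinrak~\cite[Theorem 6]{Tha}.

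Thawinrak also deduced from the $g$-theorem that $H_P$ is always the $h$-polynomial of a simplicial polytope. That argument does not give a flag polytope. Athanasiadis~\cite{Ath} had obtained flag polytopes for total preorders. Real-rootedness fails in general, by an example of Patel (see~\cite[Section 2]{Z2}) and by examples in~\cite{Tha}.

Our formulas come from expanding the enumerator of a two-row poset over lattice paths through its comparable pairs. When the comparable pairs are cut out by a line, a classical factorization of random walks evaluates the expansion. For positive integers $a,b$, let $R_{a,b}$ consist of chains $e_1<\dots<e_{a-1}$ and $f_1<\dots<f_{b-1}$, with
\[
 e_i<f_j\quad\Longleftrightarrow\quad i/a\le j/b .
\]
Thus $R_{n+1,n}=P_{n,n-1}$, and $R_{n+1,n+1}=P_{n,n}$ is the full grid. Put
\begin{equation}\label{eq:c}
 c_{a,b}(z)=\frac{B_a(z)B_b(z)-(1-z)^2B_{a-1}(z)B_{b-1}(z)}{2(a+b)}.
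\end{equation}

\begin{theorem}\label{thm:formula}
If $a,b\ge1$ are coprime, then $zH_{R_{a,b}}(z)=c_{a,b}(z)$. More generally, for such $a,b$,
\begin{equation}\label{eq:slope}
 1+z\sum_{g\ge1}H_{R_{ga,gb}}(z)s^g=\exp\Bigl(\sum_{g\ge1}c_{ga,gb}(z)s^g\Bigr).
\end{equation}
The two-row Ferrers posets with unequal rows satisfy
\begin{equation}\label{eq:ferrers}
 1-z\sum_{m>k\ge0}H_{P_{m,k}}(z)u^{m+1}v^{k+1}
 =\exp\Bigl(-\sum_{i>j\ge1}c_{i,j}(z)u^iv^j\Bigr).
\end{equation}
\end{theorem}

Since $B_{n+1}-(1-z)^2B_{n-1}=2(2n+1)zN_n$, the case $(a,b)=(n+1,n)$ is Zhong's product. The conclusion about zeros holds even where no product is available.

\begin{theorem}\label{thm:zeros}
For all $a,b\ge1$, coprime or not, $H_{R_{a,b}}$ has $a+b-2$ simple negative zeros.
\end{theorem}

Our third result allows any number of rows. A \emph{crown} is a poset on $p_1,\dots,p_k,q_1,\dots,q_k$, with $k\ge3$, whose only strict relations are $p_i<q_i$ and $p_i<q_{i+1}$, indices being taken modulo $k$. A preorder is \emph{crown-free} if no subset induces a crown. Crowns do not embed in $\NN^2$, so posets of dimension at most two are crown-free. These include all Ferrers posets and the combs of~\cite{Z1}. Chapoton's arbors~\cite{Cha} are also crown-free, because their principal filters are totally preordered. A simplicial complex is \emph{flag} if its minimal nonfaces have two elements.

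\begin{theorem}\label{thm:flag}
If $P$ is a crown-free preorder with $n\ge1$ elements, then $H_P$ is the $h$-polynomial of an $n$-dimensional flag simplicial polytope, obtained from the cross-polytope by edge subdivisions. On the other hand, some eight-element subposet of $\NN^3$ has a support enumerator that is not the $h$-polynomial of any flag simplicial complex.
\end{theorem}

The eight-element poset is Patel's; what we add is the obstruction to flagness. Proposition~\ref{prop:tree} shows that the real-rootedness conjecture~\cite[Conjecture 5.3]{AC} fails even for rooted trees. We do not settle real-rootedness for $P_{m,k}$ when $m-k\ge2$.

Section~\ref{sec:paths} gives the path expansion. Section~\ref{sec:log} proves Theorem~\ref{thm:formula}, together with a refinement by the two row supports. Flag polytopes are constructed in Section~\ref{sec:flag}, and zeros are studied in Section~\ref{sec:zeros}.

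\section{Signed vectors and lattice paths}\label{sec:paths}

Write $\sigma(I)=\sum_{e\in I}\sigma_e$. Let $\Sigma(P)$ be the set of $\sigma\in\{-1,0,1\}^P$ such that $\sigma(P)=0$ and $\sigma(I)\ge0$ for every order ideal $I$. By Hall's theorem, $\sigma\in\Sigma(P)$ if and only if there is a bijection $\pi:\sigma^{-1}(1)\to\sigma^{-1}(-1)$ with $p\le\pi(p)$ for all $p$. In this notation, \cite[Theorem 1]{Z2} states that every preorder satisfies
\begin{equation}\label{eq:signed}
 \sum_{\mathbf x\in\mathcal Q_P\cap\ZZ^P}\ \prod_{e\in\supp(\mathbf x)}t_e
 =\sum_{\sigma\in\Sigma(P)}\ \prod_{\sigma_e=-1}t_e\prod_{\sigma_e=0}(1+t_e).
\end{equation}
Let $\gamma_j$ count the elements of $\Sigma(P)$ with $j$ entries equal to $-1$, and set
\[
 \Phi_P(d,\beta)=\sum_j\gamma_j\beta^jd^{|P|-2j},\qquad \Gamma_P(t)=\Phi_P(1,t).
\]
Then $H_P(z)=\Phi_P(1+z,z)$.

For a chain, the elements of $\Sigma(P)$ are Motzkin excursions. Let $Z(u)$ be the series whose coefficient of $u^n$, for $n\ge1$, is $\Phi$ of the $(n-1)$-element chain. Splitting an excursion at its first return gives
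\begin{equation}\label{eq:Z}
 Z=u(1+dZ+\beta Z^2).
\end{equation}
Write $Z_z$ for the specialization $(d,\beta)=(1+z,z)$. Lagrange inversion gives
\begin{equation}\label{eq:lagrange}
 [u^n]Z_z(u)^r=\frac rnS_{n,r}(z).
\end{equation}
In particular, the $(n-1)$-element chain has enumerator $N_n$.

Let $\Omega\subseteq\{1,\dots,a-1\}\times\{1,\dots,b-1\}$ be closed under decreasing the first coordinate and increasing the second. Define $P(\Omega)$ on the chains $e_1<\dots<e_{a-1}$ and $f_1<\dots<f_{b-1}$ by adding the relations $e_i<f_j$ for $(i,j)\in\Omega$. Let $\mathcal H_{P(\Omega)}(x,y)$ be the sum~\eqref{eq:signed} with $t_{e_i}=x$ and $t_{f_j}=y$.

A \emph{path} is a finite sequence of points in $\NN^2$ that starts at the origin and increases strictly in both coordinates. A step $(i,j)$ has weight $yN_i(x)N_j(y)$. The weight of a path is the product of its step weights.

\begin{lemma}\label{lem:paths}
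The polynomial $y\mathcal H_{P(\Omega)}(x,y)$ is the total weight of the paths ending at $(a,b)$ whose intermediate points all lie in $\Omega$.
\end{lemma}

\begin{proof}
We use induction on $|\Omega|$. If $\Omega$ is empty, both quantities equal $yN_a(x)N_b(y)$.

Otherwise choose $(i,j)\in\Omega$ with $(i+1,j),(i,j-1)\notin\Omega$. Put $P=P(\Omega)$ and $P'=P(\Omega\setminus\{(i,j)\})$. The set $I_{p,q}=\{e_1,\dots,e_p,f_1,\dots,f_q\}$ is an ideal of $P$ exactly when $(p+1,q)\notin\Omega$. Hence $L=I_{i-1,j-1}$ and $I_{i,j}$ are ideals of $P$, and $L\cup\{f_j\}$ is the only additional ideal of $P'$. Let $U=P\setminus I_{i,j}$.

Suppose that $\sigma\in\Sigma(P)\setminus\Sigma(P')$. Then $\sigma(L)+\sigma_{f_j}<0$, while $\sigma(L)$ and $\sigma(I_{i,j})$ are nonnegative. This forces
\[
 \sigma(L)=0,\qquad \sigma_{f_j}=-1,\qquad \sigma_{e_i}=1.
\]
Therefore $\sigma$ restricts to elements of $\Sigma(L)$ and $\Sigma(U)$. Conversely, any two such elements, together with these signs at $e_i$ and $f_j$, give an element of $\Sigma(P)\setminus\Sigma(P')$. Indeed, an ideal of $P$ meets $L$ and $U$ in ideals, and it contains $e_i$ if it contains $f_j$. Thus
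\[
 y\mathcal H_P=y\mathcal H_{P'}+(y\mathcal H_L)(y\mathcal H_U).
\]
By induction, the first term counts the paths that avoid $(i,j)$, and the second counts those that visit it.
\end{proof}

\section{A logarithmic identity and its row refinement}\label{sec:log}

The argument below is the ladder factorization of fluctuation theory~\cite[Chapter XII]{Feller}. For ordinary lattice paths, the analogue of~\eqref{eq:slope} is Bizley's formula~\cite{Biz}. Define
\[
 \mathcal C_{a,b}(x,y)=\frac1{ab}\sum_{r\ge1}r\,y^rS_{a,r}(x)S_{b,r}(y).
\]

\begin{theorem}\label{thm:rows}
For coprime $a,b\ge1$,
\[
 1+y\sum_{g\ge1}\mathcal H_{R_{ga,gb}}(x,y)s^g
 =\exp\Bigl(\sum_{g\ge1}\mathcal C_{ga,gb}(x,y)s^g\Bigr).
\]
Moreover,
\[
 1-y\sum_{m>k\ge0}\mathcal H_{P_{m,k}}(x,y)u^{m+1}v^{k+1}
 =\exp\Bigl(-\sum_{i>j\ge1}\mathcal C_{i,j}(x,y)u^iv^j\Bigr).
\]
\end{theorem}

\begin{proof}
Record the endpoint $(i,j)$ of a path by $u^iv^j$. The series of all paths is $1/(1-K)$, where $K=yZ_x(u)Z_y(v)$. By~\eqref{eq:lagrange},
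\begin{equation}\label{eq:logK}
 -\log(1-K)=\sum_{i,j\ge1}\mathcal C_{i,j}(x,y)u^iv^j.
\end{equation}
Give $(i,j)$ the height $bi-aj$, and consider three series of paths.
\begin{itemize}
\item $F_+$ counts paths whose last point is their only point of positive height.
\item $F_0$ counts paths with no positive height that end at height zero.
\item $F_-$ counts paths whose points after the origin all have negative height.
\end{itemize}
The last two series include the path with no steps. Cut an arbitrary path whenever it reaches a height greater than all earlier heights, and also at its last visit to its maximum height. This decomposition is bijective and gives
\[
 \frac1{1-K}=\frac1{1-F_+}\,F_0\,F_-.
\]
The logarithms of the three factors involve only monomials of positive, zero, and negative height, respectively. They are therefore the corresponding parts of~\eqref{eq:logK}.

By Lemma~\ref{lem:paths}, the left side of the first asserted identity is $F_0$, with $s=u^av^b$. For $a=b=1$, the left side of the second is $1-F_+$.
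\end{proof}

The case $R_{n+1,n}$ recovers the row refinement in~\cite[Theorem 4.1]{Z1}.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
It suffices to show that $\mathcal C_{a,b}(z,z)=c_{a,b}(z)$ for all $a,b\ge1$. Put
\begin{equation}\label{eq:C}
 Z=Z(u),\qquad W=Z(v),\qquad C=-\log(1-\beta ZW),
\end{equation}
and let $\mathcal B(u)=uZ'(u)/Z(u)$. Differentiating $1/u=1/Z+d+\beta Z$ gives
\[
 \frac1{u\mathcal B(u)}=\frac1Z-\beta Z,\qquad
 \frac{\mathcal B(u)-1}{u\mathcal B(u)}=d+2\beta Z.
\]
Hence $\mathcal B(u)=((1-du)^2-4\beta u^2)^{-1/2}$. At $(d,\beta)=(1+z,z)$, this is the standard generating function $\sum_nB_n(z)u^n$. We claim that
\begin{equation}\label{eq:euler}
 2(u\partial_u+v\partial_v)C
 =(\mathcal B(u)-1)(\mathcal B(v)-1)-(d^2-4\beta)uv\,\mathcal B(u)\mathcal B(v).
\end{equation}
After division by $uv\mathcal B(u)\mathcal B(v)$, the left side becomes
\[
 \frac{2\beta}{1-\beta ZW}
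 \bigl[(1+dW+\beta W^2)(1-\beta Z^2)+(1+dZ+\beta Z^2)(1-\beta W^2)\bigr],
\]
and the right side becomes $(d+2\beta Z)(d+2\beta W)-d^2+4\beta$. Both equal $2\beta(2+d(Z+W)+2\beta ZW)$. Specializing~\eqref{eq:euler} and extracting $u^av^b$ gives~\eqref{eq:c}.
\end{proof}

For example,
\begin{align*}
 zH_{P_{2,2}}&=c_{3,3}+c_{2,2}c_{1,1}+\tfrac16c_{1,1}^3=z(1+9z+18z^2+9z^3+z^4),\\
 zH_{P_{3,1}}&=c_{4,2}-\tfrac12c_{2,1}^2=z(1+8z+15z^2+8z^3+z^4).
\end{align*}

\section{Crown-free preorders and flag polytopes}\label{sec:flag}

For a simplicial complex $\Delta$ of dimension $D-1$, write
\[
 h(\Delta)=\sum_{F\in\Delta}z^{|F|}(1-z)^{D-|F|}.
\]
Let $\epsilon$ be an edge of a simplicial sphere $\Delta$. Subdividing $\epsilon$ by a new vertex $w$ gives a sphere $\Delta'$. Its faces are the faces of $\Delta$ not containing $\epsilon$, and the sets $G\cup\{w\}$ with $G\cup\epsilon\in\Delta$ and $\epsilon\not\subseteq G$. It is standard that this operation preserves flagness and polytopality, and that
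\begin{equation}\label{eq:subdivide}
 h(\Delta')=h(\Delta)+z\,h(\lk_\Delta\epsilon);
\end{equation}
see~\cite[Section 2.4]{Gal}.

Fix a list $\epsilon_1,\dots,\epsilon_L$ of distinct edges of $\Delta$. Starting from a face $F$, read the list in order, and delete both endpoints of an edge whenever both are still present. Call $F$ \emph{greedy} if no vertex remains at the end.

\begin{lemma}\label{lem:greedy}
Subdividing $\epsilon_1,\dots,\epsilon_L$ in this order gives a sphere with $h$-polynomial
\[
 \sum_{F\in\Delta\ \mathrm{greedy}}z^{|F|/2}h(\lk_\Delta F).
\]
\end{lemma}

\begin{proof}
For $L=0$, only the empty face is greedy. For $L>0$, let $\Delta'$ be the subdivision at $\epsilon_1$, and apply induction to $\Delta'$ and the remaining list. The greedy faces of $\Delta'$ avoid the new vertex. They are thus the greedy faces $F$ of $\Delta$ that do not contain $\epsilon_1$.

If such a face meets $\epsilon_1$, its links in $\Delta$ and $\Delta'$ are isomorphic: the new vertex replaces the other endpoint. If $F\cup\epsilon_1\notin\Delta$, the two links are equal. In the remaining case, $\lk_{\Delta'}F$ is the subdivision of $\lk_\Delta F$ at $\epsilon_1$, and~\eqref{eq:subdivide} adds the term
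\[
 z^{|F|/2+1}h\bigl(\lk_\Delta(F\cup\epsilon_1)\bigr).
\]
The sets $F\cup\epsilon_1$ that arise are exactly the greedy faces of $\Delta$ containing $\epsilon_1$.
\end{proof}

A $0$--$1$ matrix is \emph{totally balanced} if no submatrix is the incidence matrix of a cycle of length at least three. Hoffman, Kolen, and Sakarovitch~\cite{HKS} proved that the rows and columns of such a matrix can be ordered so that $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ is not a submatrix. Ohsugi and Tsuchiya~\cite{OT} used the corresponding chordal bipartite graphs to obtain flag triangulations of a related family of reflexive polytopes.

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Let $P$ be crown-free, and let $M$ have $(p,q)$ entry $1$ if $p\le q$ and $0$ otherwise. Suppose that rows $p_1,\dots,p_k$ and columns $q_1,\dots,q_k$ form the incidence matrix of a cycle, with $k\ge3$. No row of this submatrix dominates another, so the $p_i$ are pairwise incomparable. The same holds for the $q_j$. A relation $q_j\le p_i$ would put another $p_l$ below $p_i$. Thus the $2k$ elements are distinct and induce a crown, a contradiction. Hence $M$ is totally balanced, and we order its rows and columns as above.

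Let $\Delta$ be the boundary of the cross-polytope with vertices $\pm\mathbf e_p$, $p\in P$. Its faces correspond to the vectors $\sigma\in\{-1,0,1\}^P$. List the edges $\{\mathbf e_p,-\mathbf e_q\}$ with $p\le q$ and $p\ne q$ lexicographically, first by the row $p$ and then by the column $q$. We claim that the greedy faces are exactly the elements of $\Sigma(P)$.

The edges deleted from a greedy face provide the bijection $\pi$ required for membership in $\Sigma(P)$. Conversely, let $0\ne\sigma\in\Sigma(P)$, with bijection $\pi$. Let $p$ be the first row with $\sigma_p=1$, and let $q$ be the first column with $\sigma_q=-1$ and $p\le q$. This pair is the first listed edge contained in the face. Suppose that $\pi(p)=q'\ne q$, and let $p'=\pi^{-1}(q)$. Then row $p'$ follows row $p$, and column $q'$ follows column $q$. The excluded submatrix forces $p'\le q'$, so we may exchange the two values of $\pi$. Deleting $p$ and $q$ therefore leaves an element of $\Sigma(P)$. The claim follows by induction.

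Since $h(\lk_\Delta F)=(1+z)^{n-|F|}$, Lemma~\ref{lem:greedy} gives a flag polytope with $h$-polynomial $\Phi_P(1+z,z)=H_P(z)$.

For the second assertion, let $P\subset\NN^3$ consist of
\[
 (3,3,0),\qquad(0,0,1),\qquad(i,4-i,0),\quad(i,4-i,1)\qquad(1\le i\le3).
\]
This is Patel's poset. Its matchable pairs are counted in~\cite[Section 2]{Z2}, with the result
\[
 \Gamma_P(t)=1+9t+24t^2+16t^3+t^4=(1+t)(1+4t)^2+t^4.
\]
Suppose that $h(\Delta)=H_P$ for a flag complex $\Delta$ of dimension $D-1$. Then $D\ge8$, and
\[
 f(\xi):=\sum_{F\in\Delta}\xi^{|F|}=(1+\xi)^{D-8}f_0(\xi),\qquad
 f_0(\xi)=(1+2\xi)^8\,\Gamma_P\!\left(\frac{\xi(1+\xi)}{(1+2\xi)^2}\right).
\]
By the theorem of Cartier and Foata~\cite{CF}, $1/f(-\xi)$ counts words in the vertices up to commutation of vertices joined by an edge. Its coefficients are therefore nonnegative. By Pringsheim's theorem, one of the zeros of $f$ of least modulus is real and negative; compare~\cite{Gal}.

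For $-1/4\le\xi\le0$, the argument of $\Gamma_P$ lies in $[-3/4,0]$, where $\Gamma_P$ is positive. Hence all eight zeros $\xi_i$ of $f_0$ have modulus greater than $1/4$. Since $f_0(\xi)=f_0(-1-\xi)$, at least four of them, counted with multiplicity, have modulus at least $1/2$. This gives the contradiction
\[
 25=f_0'(0)=-\sum_i\xi_i^{-1}\le4\cdot4+4\cdot2=24.\qedhere
\]
\end{proof}

\section{Zeros for two-row posets and rooted trees}\label{sec:zeros}

We move the zeros to the unit circle and study a polar derivative, as in the classical theory of self-inversive polynomials. Set
\[
 d=\frac{\alpha+\zeta}2,\qquad \beta=\frac{(\alpha-\zeta)^2}{16},\qquad
 \mu_j=4^{-j}\binom{2j}j,
\]
and, for $a\ge1$, define
\[
 q_a(\zeta)=\frac2a\sum_{j=0}^{a-1}(a-j)\mu_{a-j}\mu_j\zeta^j.
\]

\begin{lemma}\label{lem:polar}
The series $C$ in~\eqref{eq:C} satisfies
\begin{equation}\label{eq:polar}
 [u^av^b]\,\partial_\alpha C\big|_{\alpha=1}=\tfrac18(1-\zeta)q_a(\zeta)q_b(\zeta)
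 \qquad(a,b\ge1).
\end{equation}
For $|\zeta|\le1$, we have $q_a(\zeta)\ne0$ and
\begin{equation}\label{eq:qbounds}
 \left|\frac{q_a}{q_{a+1}}-1\right|\le\frac1a,\qquad
 \left|\tfrac18(1-\zeta)q_aq_b\right|\le\mu_a\mu_b.
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho_u=\sqrt{(1-\zeta u)/(1-\alpha u)}$. Equation~\eqref{eq:Z} gives $(\alpha-\zeta)Z(u)/4=(\rho_u-1)/(\rho_u+1)$. We have
\[
 1-\beta ZW=\frac{2(\rho_u+\rho_v)}{(1+\rho_u)(1+\rho_v)},\qquad
 \partial_\alpha\rho_u=\frac{\rho_u(\rho_u^2-1)}{2(\alpha-\zeta)}.
\]
It follows that $2(\alpha-\zeta)\partial_\alpha C=(\rho_u-1)(\rho_v-1)$. At $\alpha=1$,
\[
 \partial_u\rho_u=\tfrac12(1-\zeta)(1-u)^{-3/2}(1-\zeta u)^{-1/2}.
\]
Hence $[u^a]\rho_u=(1-\zeta)q_a/2$, which proves~\eqref{eq:polar}.

Using $j\mu_j=(j-\frac12)\mu_{j-1}$ to compare coefficients, we find
\[
 (2a+2)q_{a+1}(\zeta)=(2a+1)q_a(\zeta)+\zeta^aq_a(1/\zeta),\qquad q_1=1.
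\]
Suppose that $q_a$ has no zero in the closed unit disc. Then $\omega=\zeta^aq_a(1/\zeta)/q_a(\zeta)$ has modulus at most one there, by the maximum principle. Thus $q_{a+1}$ has no zero there either, and
\[
 \left|\frac{q_a}{q_{a+1}}-1\right|=\frac{|1-\omega|}{|2a+1+\omega|}\le\frac1a.
\]

Finally, $k\mu_k$ increases with $k$. The coefficients $q_{a,j}$ of $q_a$ therefore satisfy $jq_{a,j}\le(j-\frac12)q_{a,j-1}$ for $j\ge1$. Writing $q_aq_b=\sum_jp_j\zeta^j$, the product rule gives
\[
 jp_j\le\sum_{i+i'=j-1}\bigl(i+\tfrac12+i'+\tfrac12\bigr)q_{a,i}q_{b,i'}=jp_{j-1}.
\]
So the $p_j$ are nonnegative and nonincreasing, and $|(1-\zeta)q_aq_b|\le2p_0=8\mu_a\mu_b$.
\end{proof}

The next estimate controls the higher terms of the exponential in~\eqref{eq:slope}. For a given $g$, write $r_i=g/(g-i)$ and $i(j)=\min(j,g-j)$.

\begin{lemma}\label{lem:sum}
For every $g\ge4$,
\[
 D_g:=\frac{r_1^2}4+\frac{r_2^2}{16}+\frac{11}5\sum_{j=3}^{g-1}\frac{\mu_{i(j)}^2r_{i(j)}^2}j<\frac65.
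\]
\end{lemma}

\begin{proof}
For $g=4,\dots,11$, direct evaluation gives the respective upper bounds
\[
 1.03,\quad1.07,\quad1.12,\quad1.10,\quad1.09,\quad1.07,\quad1.05,\quad1.03.
\]
Let $g\ge12$. The first two terms, together with the terms $j=g-2$ and $j=g-1$, decrease with $g$. At $g=12$ their sum is less than $1/2$.

Pair the remaining terms by $j\leftrightarrow g-j$. We use $\mu_i^2\le1/(\pi i)$ and the inequality $(1-t)^{-3}\le2+48t^3$ on $[0,\frac12]$. To check the latter, put $t=\frac12-\tau$ and expand:
\[
 (2+48t^3)(1-t)^3-1=\tau\bigl(\tfrac32-6\tau+2\tau^2+36\tau^3-48\tau^5\bigr)
 \ge\tau\bigl(\tfrac32-6\tau+24\tau^3\bigr)\ge0.
\]
Let a prime indicate that a term with $i=g/2$ is halved. The remaining terms sum to
\[
 \frac{11}5\sideset{}{'}\sum_{3\le i\le g/2}\frac{\mu_i^2r_i^3}i
 \le\frac{11}{5\pi}\sideset{}{'}\sum_{3\le i\le g/2}\Bigl(\frac2{i^2}+\frac{48i}{g^3}\Bigr)
 \le\frac{11}{5\pi}\Bigl(\frac45-\frac4{g+1}+\frac6g\Bigr)<\frac7{10}.
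\]
Here we used $i^{-2}\le(i-\frac12)^{-1}-(i+\frac12)^{-1}$ and $\sum'i\le g^2/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Fix coprime $a,b$ and put $n=a+b$. We treat $R_{ga,gb}$ for all $g\ge1$. Set $E_0=1$ and $E_g=\beta\Phi_{R_{ga,gb}}(d,\beta)$. The polynomial $E_g$ is symmetric in $\alpha,\zeta$ and homogeneous of degree $gn$. The homogeneous form of~\eqref{eq:slope} is
\[
 \sum_{g\ge0}E_gs^g=\exp\Bigl(\sum_{g\ge1}s^g\,[u^{ga}v^{gb}]C\Bigr).
\]
Differentiate in $\alpha$ and then set $\alpha=1$. Write $\Psi_g=\partial_\alpha E_g$ and $\Theta_g=\frac18(1-\zeta)q_{ga}q_{gb}$. By Lemma~\ref{lem:polar},
\begin{equation}\label{eq:X}
 X_g:=\frac{\Psi_g}{\Theta_g}=1+\sum_{j=1}^{g-1}E_j\frac{\Theta_{g-j}}{\Theta_g},
\end{equation}
and $X_g$ is holomorphic near the closed unit disc. Euler's identity and symmetry give
\begin{equation}\label{eq:selfinv}
 gnE_g=\Psi_g(\zeta)+\zeta^{gn}\Psi_g(1/\zeta).
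\end{equation}

We first prove that $\operatorname{Re}X_g>0$ on $|\zeta|=1$. Let $\delta_g$ be the maximum on this circle of $\sum_{j=1}^{g-1}|E_j\Theta_{g-j}/\Theta_g|$, so that $\delta_1=0$. By~\eqref{eq:qbounds} and~\eqref{eq:selfinv}, for $1\le j\le g$,
\[
 |\Theta_j|\le\mu_j^2,\qquad
 \left|\frac{\Theta_j}{\Theta_g}\right|\le\frac{g^2}{j^2},\qquad
 |E_j|\le\frac{2(1+\delta_j)}{jn}|\Theta_j|.
\]
Apply the first bound to the smaller of the indices $j,g-j$, and the second to the larger. This gives
\begin{equation}\label{eq:term}
 \left|E_j\frac{\Theta_{g-j}}{\Theta_g}\right|
 \le\frac2n\cdot\frac{1+\delta_j}j\,\mu_{i(j)}^2r_{i(j)}^2.
\end{equation}
When $g\ge4$, we bound the term $j=2$ by $|E_2|r_2^2$ instead.

Suppose that $n\ge3$. Then $\delta_2\le2/3$, $\delta_3\le3/4$, and $|E_2|\le5/64$. For $g\ge4$, induction and Lemma~\ref{lem:sum} give
\[
 \delta_g\le\frac23D_g+\Bigl(\frac5{64}-\frac1{24}\Bigr)r_2^2<\frac45+\frac7{48}<1.
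\]
Thus $\operatorname{Re}X_g>0$.

Suppose that $n=2$. Then $E_1=\beta$ and $E_2=\beta(d^2+\beta)$. With $S=|1-\zeta|^2/4\in[0,1]$, we have
\[
 |\beta|\le\frac14,\qquad \operatorname{Re}\beta=\frac{S(2S-1)}4\ge-\frac1{32},\qquad
 |E_2|=\frac{S|4-5S|}{16}\le\frac1{16}.
\]
Our termwise bounds give $\delta_2\le1$, $\delta_3\le9/8$, and inductively $\delta_g\le D_g<6/5$ for $g\ge4$. In each case the term $j=1$ was bounded by $r_1^2/4$. By~\eqref{eq:qbounds}, that term differs from $\beta$ by at most $(r_1^2-1)/4$. Hence, for $g\ge2$,
\[
 \operatorname{Re}X_g\ge1-\frac1{32}-\Bigl(\frac65-\frac14\Bigr)>0.
\]

In both cases $\operatorname{Re}X_g>0$ throughout the closed disc, by the minimum principle. So the real polynomial
\[
 \psi=\frac{\Psi_g}{1-\zeta}=\tfrac18q_{ga}q_{gb}X_g
\]
has no zero there. On the circle,~\eqref{eq:selfinv} reads
\[
 gnE_g=(1-\zeta)\,\psi\cdot\bigl(1-\zeta^{gn-1}\overline\psi/\psi\bigr).
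\]
The function $\zeta^{gn-1}\overline\psi/\psi$ has modulus one and winding number $gn-1$. It therefore equals $1$ at no fewer than $gn-2$ points $\zeta=e^{2\mathrm i\theta}$ with $0<\theta<\pi$. At each such point $\beta\ne0$, and homogeneity gives $\Phi_{R_{ga,gb}}(2\cot\theta,-1)=0$.

The monic polynomial $\Phi_{R_{ga,gb}}(d,-1)$ has degree $gn-2$, so its zeros are real and simple. It is also even or odd. Consequently,
\[
 H_{R_{ga,gb}}(z)=(1+z)^\varepsilon\prod_k\bigl((1+z)^2+\lambda_kz\bigr),
\]
where $\varepsilon\in\{0,1\}$ and the $\lambda_k$ are distinct and positive. Each factor has simple negative zeros, and no two factors share a zero.
\end{proof}

We end with rooted trees. For the comb $T_n$, \cite[Theorem 1.3]{Z1} shows that $(n+1)t\,\Gamma_{T_n}(t)$ is the coefficientwise product of
\[
 (1+t)^{n+1}\qquad\text{and}\qquad t\sum_{j=0}^n\binom{2n+1-j}jt^j.
\]
The sum is the matching generating polynomial of a path, so both polynomials have only real nonpositive zeros. Malo's theorem~\cite{Malo} says that their coefficientwise product does too. Hence $H_{T_n}$ is real-rooted. Unlike Theorem~\ref{thm:flag}, this property does not extend to all rooted trees.

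\begin{proposition}\label{prop:tree}
Start with a chain $v_1<v_2<v_3$. Attach twenty leaves below $v_1$ and ten disjoint two-element chains below $v_2$. The support enumerator of the resulting $43$-element tree $T$ has nonreal zeros.
\end{proposition}

\begin{proof}
We count signed vectors from the leaves upward, as in~\cite[Section 3]{Z2}. Let $w$ record the sum of the entries and $t$ the number of entries equal to $-1$. The elements strictly below $v_2$ contribute
\[
 \sum_kF_kw^k=\bigl((w+1+t/w)(1+w)^{20}-t/w\bigr)(1+t+2w+w^2)^{10}.
\]
Choosing the entries at $v_2$ and $v_3$ gives
\[
 \Gamma_T=(1+t)F_0+2tF_1+t^2F_2=(1+t)^8p(t),
\]
where
\[
 p(t)=1+105t+2187t^2+11253t^3+6890t^4+1140t^5.
\]
At $t=-3$ we have $(p,p',p'')=(-3392,\,8394,\,-69660)$. Thus $p'^2<pp''$, which violates Laguerre's inequality for real-rooted polynomials. So $p$ has a nonreal zero $t_0$. The solutions of $z=t_0(1+z)^2$ are nonreal zeros of $H_T$.
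\end{proof}

\end{document}
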